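\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\UA}{UA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Two-Sided Envelopes for Weighted Singular Vectors in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

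\begin{document}
\maketitle

\begin{abstract}
Let $d\ge2$, let $w_1\ge\dots\ge w_d>0$ have sum $1$, and let $W_x$ be the weighted shortest-vector function of $x\in\R^d$. Let $\varphi,\psi\to\infty$ have derivatives tending to zero. We prove that the set of $x$ with $-\psi(t)\le W_x(t)\le-\varphi(t)$ for all large $t$ has Hausdorff dimension
\[
 d-\frac1{1+w_1}\Bigl(1+(d-1)w_d\limsup_{T\to\infty}\frac1T\int^T\frac{\varphi}{\psi-2\varphi}\,dt\Bigr),
\]
provided that $\liminf\psi/\varphi$ exceeds a constant $\lambda_w$. The packing dimension is given by the same formula with a lower limit. In the plane we obtain the optimal constant $\lambda_w=1+1/w_1$, below which the set is empty. It follows that arbitrarily slowly divergent trajectories carry the full dimension of the weighted singular set, for every $d\ge2$ and every weight. We also determine exactly which rates of weighted uniform approximation retain that dimension.
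\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and weights
\[
 w_1\ge\dots\ge w_d>0,\qquad w_1+\dots+w_d=1.
\]
Put $N=d+1$ and write points of $\R^N$ as $z=(\bar z,z_N)$. Let
\[
 D_t=\diag(e^{w_1t},\dots,e^{w_dt}),\qquad
 g_tz=(D_t\bar z,e^{-t}z_N),\qquad
 u_xz=(\bar z-z_Nx,z_N),
\]
and $\Lambda_t(x)=g_tu_x\Z^N$. The weighted shortest-vector function of $x\in\R^d$ is
\[
 W_x(t)=\log\min_{0\ne z\in\Lambda_t(x)}
 \max\{|z_1|^{1/w_1},\dots,|z_d|^{1/w_d},|z_N|\}.
\]
The vector $x$ is \emph{$w$-singular} if, for each $\eps>0$ and all large $Q$, the inequalities $1\le q\le Q$ and $|qx_i-p_i|\le(\eps/Q)^{w_i}$ have an integer solution. By Dani's correspondence \cite{Dani}, this means that $W_x(t)\to-\infty$.

The set $\Sing_w(d)$ of these vectors satisfies
\begin{equation}\label{eq:sing}
 \dim_H\Sing_w(d)=\dim_P\Sing_w(d)=s_w:=d-\frac1{1+w_1}.
\end{equation}
The Hausdorff dimension is due to Cheung \cite{Cheung} and Cheung--Chevallier \cite{CC} for equal weights, and to Liao--Shi--Solan--Tamam \cite{LSST} for $d=2$. In general, Kim--Park \cite{KP} proved the lower bound and Yang--Zhu \cite{YZ} the upper bound. The packing dimension is due to Mirzadeh \cite[Corollary~1.2]{Mir}.

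Less is known when the rate of divergence is prescribed. For a positive function $f(t)\to0$, let
\[
 E_{f,w}=\{x\in\Sing_w(d):W_x(t)\ge\log f(t)\text{ for all large }t\}.
\]
Das--Fishman--Simmons--Urba\'nski \cite[Theorem~3.12]{DFSU} showed that $\dim_HE_{f,w}=s_w$ for equal weights. Yang \cite[Theorem~1.1]{Yang} proved this for $d=2$ and $w_1>w_2$. Mirzadeh \cite[Theorem~1.3]{Mir} treats all weights, but prescribes the proportion of time spent beyond a sublinear depth rather than a bound at all times. Linear rates in the unweighted plane are studied in \cite{BCC,DFSU}.

We prescribe both envelopes at once. A \emph{gauge} is a positive $C^1$ function on $[0,\infty)$ that tends to infinity and whose derivative tends to zero. For gauges $\varphi,\psi$, put
\[
 E(\varphi,\psi)=\{x\in\R^d:-\psi(t)\le W_x(t)\le-\varphi(t)\text{ for all large }t\},
 \qquad
 \kappa(t)=\frac{(d-1)w_d\,\varphi(t)}{\psi(t)-2\varphi(t)}.
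\]
Integrals of $\kappa$ start from any sufficiently large fixed time.

\begin{theorem}\label{thm:main}
There is $\lambda_w>2$ such that, whenever $\liminf\psi/\varphi>\lambda_w$,
\begin{align*}
 \dim_HE(\varphi,\psi)&=s_w-\frac1{1+w_1}\limsup_{T\to\infty}\frac1T\int^T\kappa(t)\,dt,\\
 \dim_PE(\varphi,\psi)&=s_w-\frac1{1+w_1}\liminf_{T\to\infty}\frac1T\int^T\kappa(t)\,dt.
\end{align*}
For $d=2$ one may take $\lambda_w=1+1/w_1$, and $E(\varphi,\psi)$ is empty if $\liminf\psi/\varphi<1+1/w_1$.
\end{theorem}

The case $\varphi=o(\psi)$ extends Yang's theorem to every dimension and weight.

\begin{corollary}\label{cor:slow}
For every positive $f$ with $f(t)\to0$, we have $\dim_HE_{f,w}=\dim_PE_{f,w}=s_w$.
\end{corollary}

Proportional envelopes give a dimension spectrum that does not depend on the gauge.

\begin{corollary}\label{cor:level}
Let $\varphi$ be a gauge and $\lambda_w<\lambda<\infty$. The set of $x$ for which $-W_x/\varphi$ has lower limit $1$ and upper limit $\lambda$ has Hausdorff and packing dimension
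\[
 s_w-\frac{(d-1)w_d}{(1+w_1)(\lambda-2)}.
\]
\end{corollary}

For a positive nonincreasing function $\Phi$, let $\UA_w(\Phi)$ be the set of $x$ such that $1\le q\le Q$ and $|qx_i-p_i|\le\Phi(Q)^{w_i}$ have an integer solution for all large $Q$. For $d=2$ and $w_1>w_2$, Yang \cite[Theorem~1.2]{Yang} obtained dimension $s_w$ when $\Phi(Q)=Q^{-1}\exp(-\mu(\log Q)^\nu)$ with $0<\nu<1$, and did not treat $\nu=1$. The general criterion is as follows.

\begin{theorem}\label{thm:UA}
Suppose that $Q\Phi(Q)\to0$. Then $\dim_H\UA_w(\Phi)=s_w$ if and only if $\log(Q\Phi(Q))=o(\log Q)$.
\end{theorem}

To explain the formula in Theorem~\ref{thm:main}, put $a=2\varphi$ and $b=2\psi$. A single rational hyperplane can supply the required approximations for a time of at most $(b-2a)/w_d$. Each change of hyperplane reduces the number of choices by a factor $e^{(d-1)a}$. The quotient of $(d-1)a$ by this time is $\kappa$. For $d\ge3$, the main difficulty is to show that no other passage between hyperplanes is cheaper. We prove this for random lattices and transfer it to the family $u_x\Z^N$ by effective equidistribution.

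Several ingredients come from earlier work. The projected lattices are those of \cite{Cheung,CC}. Lemma~\ref{lem:step} refines a count of Yang--Zhu, in the form given in \cite[Lemma~2.2]{Mir}. Variable time steps appear in \cite{Yang}, alternate steps inside and outside a rational plane in \cite{BCC,YZ}, and thin slabs along hyperplanes in \cite{Mir}. Our mass estimate is of the type used in \cite{LSST,KP,YZ,Mir}. For equal weights, the variational principle of \cite{DFSU} offers another approach, through an optimization over templates.

For $d\ge3$ our constant $\lambda_w$ is large and is not computed, and smaller ratios $\psi/\varphi$ are left open. For $d=2$ only the boundary case $\liminf\psi/\varphi=1+1/w_1$ is left open.

\emph{Organization of the paper.}
Section~2 introduces the depth function and the lattice estimates. Section~3 constructs a measure on $E(\varphi,\psi)$, and Section~4 proves the matching counting bound. Section~5 proves Theorem~\ref{thm:main} and its corollaries, and Section~6 proves Theorem~\ref{thm:UA}.

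\section{Depth functions and lattice estimates}

Implied constants depend only on $w$ unless indicated otherwise. We write $\|\cdot\|$ for the sup norm, $\lambda_i(\cdot)$ for its successive minima, and $|\cdot|$ for the Euclidean norm and for Lebesgue measure. Put
\[
 Z_a=[-1,1]^d\times[-e^{-a},e^{-a}].
\]

\subsection{The depth function}

For $v=(p,q)\in\Z^d\times\N$, let
\[
 B_t(v)=\{x:\|D_t(qx-p)\|\le1\},\qquad |B_t(v)|=2^dq^{-d}e^{-t}.
\]
For large $t$, let $v_x(t)$ be the vector with least $q$ such that $x\in B_t(v)$. It is unique and primitive. The \emph{depth} of $x$ is $A_x(t)=t-\log q$. It is nonnegative by Minkowski's theorem, and $A_x(t+s)\le A_x(t)+s$ for $s\ge0$. The definitions give, for $h>0$,
\begin{equation}\label{eq:WA}
 W_x(t)\le-h\iff A_x(t+h)\ge2h.
\end{equation}
Since a gauge has derivative $o(1)$, every $x\in E(\varphi,\psi)$ satisfies
\begin{equation}\label{eq:corridor}
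 (2-o(1))\varphi(t)\le A_x(t)\le(2+o(1))\psi(t).
\end{equation}

We have $\Lambda_t(x')=u_y\Lambda_t(x)$ with $y=e^tD_t(x'-x)$. We call $y$ the displacement in \emph{time-$t$ coordinates}. A vector $\xi\in\Z^N$ corresponds to
\[
 \xi(t,x)=\bigl(D_{-t}\bar\xi,\ e^t(\bar\xi\cdot x+\xi_N)\bigr)\in\Lambda_t(x)^*,
 \qquad\text{and we put}\quad |\xi|_t=\sum_{i\le d}e^{-w_it}|\xi_i|.
\]
If $v_N\ne0$, let $\pi_vz=\bar z-z_N\bar v/v_N$ be the projection along $v$. For a primitive integer vector $v=(p,q)$, the lattice $\Gamma_t(v)=D_t\pi_v\Z^N$ has covolume $e^t/q$. Its dual consists of the vectors $D_{-t}\bar\xi$ with $\xi\in\Z^N\cap v^\perp$. For these, $\xi\cdot z=D_{-t}\bar\xi\cdot D_t\pi_vz$.

\subsection{Lattice-point and mean-value estimates}

Let $\Lambda\subset\R^n$ be a lattice and $K$ a symmetric convex body. We use Minkowski's theorems, Mahler's transference inequalities, and the following standard facts; see \cite{Cassels} and \cite[Section~3.1]{LSST}.
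\begin{enumerate}[label=(L\arabic*)]
\item If $\Lambda\cap K$ spans $\R^n$, then $\#(\Lambda\cap K)\ll\vol K/\covol\Lambda$. Hence a ball of radius $R$ contains $\ll(1+R/\lambda_1(\Lambda))^{n-1}+R^n/\covol\Lambda$ lattice points.
\item If $\xi\in\Lambda^*$ is primitive, then $\covol(\Lambda\cap\xi^\perp)=|\xi|\covol\Lambda$. For any $\xi\ne0$, we have $\vol(K\cap\xi^\perp)\asymp|\xi|\vol K/\sup_{z\in K}|\xi\cdot z|$.
\end{enumerate}
Now let $\Lambda$ be Haar-random of covolume $1$, with $n\ge2$. The Siegel--Weil unfolding formula \cite{Siegel,Weil} gives the following.
\begin{enumerate}[label=(S\arabic*)]
\item For $F\ge0$, the expectation of $\sum_{z\text{ primitive}}F(\Lambda,z)$ is $\zeta(n)^{-1}\iint F(\Lambda,z)\,d\nu_z(\Lambda)\,dz$. Here $\nu_z$ is the invariant probability measure on lattices containing $z$ as a primitive vector. The same holds for primitive $\xi\in\Lambda^*$, with measures $\nu^\xi$. Under $\nu^\xi$, the lattice $\Lambda\cap\xi^\perp$ is Haar-random, and the layer $\xi\cdot z=1$ is a uniformly distributed translate of it.
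\item Conditionally on containing a given primitive sublattice $\Sigma$ of rank less than $n$, in the sense of (S1), the expected number of points of $\Lambda\setminus\Sigma$ in $K$ is at most $\vol K$.
\end{enumerate}
In (S2), the quotient $\Lambda/\Sigma$ is Haar-random and its lifts are uniform. So equality holds if the quotient has rank at least $2$. In rank $1$, the inequality holds because the volumes of parallel sections of $K$ decrease away from the origin.

\subsection{Equidistribution}

In this subsection $d\ge3$. Two random lattices, possibly with marked vectors, are \emph{$\delta$-close} if they can be coupled so that, with probability at least $1-\delta$, one is the image of the other under a matrix within $\delta$ of the identity. By Strassen's theorem \cite{Strassen}, this amounts to a bound on the Prokhorov distance between their laws.

\begin{lemma}\label{lem:mix}
There is $C_0\ge1$ such that the following holds for small $\delta$ and $R\ge\delta^{-C_0}$. Let $\Delta\subset\R^d$ be a unimodular lattice with no nonzero point in $\delta([-R,R]^{d-1}\times[-R^{1-d},R^{1-d}])$.
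\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y$ is uniform in the ball of radius $R^d$ in $\R^{d-1}$, then $u_y\Delta$ is $\delta$-close to a Haar-random lattice.
\item Let $\Lambda\subset\R^N$ contain $e_1$ as a primitive vector and project along $e_1$ onto $\Delta$. If $y$ is uniform in the ball of radius $R^d$ in $\R^d$, then $u_y\Lambda$ is $\delta$-close to $\nu_{e_1}$, with $e_1$ marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\diag(R,\dots,R,R^{1-d})$, extended by $\gamma e_1=e_1$ in (b). The $u_y$ form the full expanding horospherical subgroup of $\gamma$ in $\SL_d(\R)$ in case (a), and in the stabilizer $\SL_d(\R)\ltimes\R^d$ of $e_1$ in case (b). In both cases $\SL_d(\R)$ acts ergodically on the relevant space of lattices. As $d\ge3$, correlations of smooth functions under $\gamma$ are therefore bounded by a fixed negative power of $R$ times Sobolev norms of fixed order \cite[Section~3]{KS}.

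Conjugation by $\gamma^{-1}$ turns the ball into an ellipsoid with semi-axes at least $1$. The lattices $\gamma^{-1}u_y\Delta$ and $\gamma^{-1}u_y\Lambda$ have $\lambda_1\gg\delta$, and hence injectivity radius $\gg\delta^N$. Cut the ellipsoid by a smooth partition of unity at a scale $\rho\le\delta^{N+1}$. Thicken each piece by $\rho$ in the nonexpanding directions and apply mixing, as in the proof of \cite[Theorem~2.3]{KM}. The average of a smooth function $F$ then differs from its integral by $O((\rho+\rho^{-C}R^{-1/C})\|F\|_{C^\ell})$, for fixed $C$ and $\ell$. Apply this to indicator functions smoothed at scale $\delta^2$, and take $\rho$ to be a large power of $\delta$.
\end{proof}

The next two lemmas describe $\Lambda_t(x)$ after a long stay near a rational point or near a rational hyperplane. Dilates of boxes in $x$-space are taken about their centers.

\begin{lemma}\label{lem:point}
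For every $C\ge1$ there is $C_*$ such that the following holds for large $L$. Let $v=(p,q)$ be primitive, with $A=t-\log q\le e^L$ and $\lambda_1(\Gamma_t(v))\ge e^{C_*L}$. If $x$ is uniform in $3B_t(v)$, then $(\Lambda_t(x),g_tu_xv)$ is $e^{-CL}$-close to a pair $(\Lambda,z)$, where $z$ is uniform in $[-3,3]^d\times\{0\}$ and $\Lambda$ has law $\nu_z$.
\end{lemma}

\begin{proof}
Write $\lambda_1=\lambda_1(\Gamma_t(v))\ll e^{A/d}$ and $g_tu_xv=(\bar z,e^{-A})$, so that $\bar z$ is uniform in $[-3,3]^d$. Put $\rho=e^{-2CL}$, let $\delta$ be a large power of $\rho$, and let $R=\delta^{-2C_0}$. We choose $C_*$ last. Discard the event $|\bar z|<\rho$.

Adding to $x$ an independent uniform displacement $|y|\le R^d$ in time-$t$ coordinates changes its law by $O(R^de^{-A})$ in total variation. A shear $\sigma$ of the last coordinate, of size at most $e^{-A}/\rho$, sends $(\bar z,e^{-A})$ to $z=(\bar z,0)$. It satisfies $u_y\sigma u_{-y}=I+O(R^{2d}e^{-A}/\rho)$. It therefore suffices to apply Lemma~\ref{lem:mix}(b) to $\sigma\Lambda_t(x)$, after moving $z$ to $e_1$ by a rotation and by $\diag(|z|^{-1}I_d,|z|^d)$.

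It remains to bound the probability that the hypothesis of that lemma fails. Put $r=\delta R/\rho$ and $h=\delta R^{1-d}/\rho$. Adding multiples of $z$ to a violating vector produces $\gg r$ integer vectors $v'=(p',q')\notin\R v$ with
\[
 |D_t\pi_vv'+(q'/q)\bar z|\ll r,\qquad |q'|/q\le2he^A.
\]
Consider a dyadic range $|q'|/q\asymp H$. As $r$ is much smaller than $\lambda_1$, we must have $\lambda_1\le|D_t\pi_vv'|\ll H$. By (L1) there are $\ll H(H^de^{-A}+H^{d-1}/\lambda_1)$ candidates, and each occurs with probability $\ll(r/H)^d$. The expected number of such $v'$ is thus $\ll r^d(h+A/\lambda_1)$. The probability of failure is $\ll r^{d-1}(h+A/\lambda_1)\ll(\delta/\rho)^d$.
\end{proof}

For the second lemma, let $\xi\in\Z^N$ be primitive, let $a\ge0$, and suppose that
\begin{equation}\label{eq:datum}
 \xi(t,x_0)_N=0,\qquad M^{-1}\le e^a|\xi|_t\le M,\qquad
 \Lambda_t(x_0)\cap M^{-1}Z_a=\{0\}.
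\end{equation}
For $t'=t+\Theta$ and $c\ge1$, put
\[
 B=x_0+3e^{a-t}D_{-t}[-1,1]^d,\qquad
 \cS=\{x\in B:c\le\xi(t',x)_N\le2c\}.
\]
The \emph{slices} of $\cS$ are the sets on which $c'=\xi(t',x)_N$ is constant. Let $\Delta(x)\subset\R^d$ be the image of $\Lambda_{t'}(x)\cap\xi(t',x)^\perp$ under $z\mapsto\bar z$. It has covolume $c'$. With $\omega=D_{-t'}\bar\xi$, we have
\begin{equation}\label{eq:graph}
 z_N=-\omega\cdot\bar z/c'\qquad\text{on }\xi(t',x)^\perp.
\end{equation}

\begin{lemma}\label{lem:slab}
For every $C\ge1$ there is $C_*$, independent of $M$, with the following property. Let $L$ be large in terms of $M$, let $c\le e^{2L}$, and let $\Theta\ge C_*L$. Then $|\cS|\asymp_Mce^{-\Theta}|B|$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $u\ge t$, $r\le e^{w_d(u-t)}/(2M)$, and $h>0$. On each slice, the proportion of $x$ for which $\Lambda_u(x)\cap\xi(u,x)^\perp$ has a nonzero vector with $\|\bar z\|\le r$ and $|z_N|\le h$ is $\ll_Mr^{d-1}h/|\xi|_u$.
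\item For $x$ uniform on a slice, $\Delta(x)$ is $e^{-CL}$-close to a Haar-random lattice of covolume $c'$.
\item For $x$ uniform in $\cS$, the lattice $\Lambda_{t'}(x)$ is $e^{-CL}$-close to a mixture of the measures $\nu^{c'e_N}$ with $c\le c'\le2c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$. Write $x=x_0+e^{a-t}D_{-t}y$ with $y\in[-3,3]^d$. Then $\cS$ is a slab of width $\asymp ce^{-\Theta}$ close to the center of the cube. This gives its measure, and shows that the slices have $(d-1)$-volume $\asymp1$.

(a) Multiply the last coordinate of $\Lambda_t(x_0)\cap\xi(t,x_0)^\perp$ by $e^a$. This gives a lattice of rank $d$ with $\lambda_1\ge1/M$. Its vector $z\ne0$ yields a solution when
\[
 \bar z-z_Ny\in rD_{t-u}[-1,1]^d,\qquad |z_N|\le he^{a+u-t}.
\]
This forces $|z|\asymp|z_N|\gg1$. There are $\ll H^d$ such vectors with $|z_N|\asymp H$. By (L2), each accounts for a part of the slice of volume $\ll H^{1-d}r^{d-1}e^{t-u}|\xi|_t/|\xi|_u$. Sum over dyadic $H$.

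(b) By \eqref{eq:graph}, a displacement $y\perp\omega$ in time-$t'$ coordinates acts on $\Delta(x)$ by $\bar z\mapsto\bar z+(\omega\cdot\bar z)y/c'$. This is the action of Lemma~\ref{lem:mix}(a), with last axis $\omega$. Let $\delta=e^{-2CL}$ and $R=\delta^{-C_0}$. In time-$t'$ coordinates the slice is convex and contains a ball of radius $\gg e^{a+(1+w_d)\Theta}\gg e^{w_d\Theta}/|\omega|$. Adding an independent uniform $y\perp\omega$ with $|y|\le c'R^d/|\omega|$ therefore changes the law of $x$ by $O(c'R^de^{-w_d\Theta})$. By (a), with $r\asymp\delta R(c')^{1/d}$ and $h=\delta R^{1-d}(c')^{1/d-1}|\omega|$, the hypothesis of Lemma~\ref{lem:mix} fails for $(c')^{-1/d}\Delta(x)$ with probability $O(\delta^d)$.

(c) Let $C'$ be large in terms of $C$. Adding an independent uniform displacement $y\in\R^d$, $|y|\le e^{C'L}$, changes the law on $\cS$ by $O(e^{C'L}|\omega|)$. Here $|\omega|\ll e^{-w_d\Theta}$. The shear $\sigma z=(\bar z,z_N+\omega\cdot\bar z/c')$ satisfies $u_y\sigma u_{-y}=I+O(e^{2C'L}|\omega|)$. The lattice $\sigma\Lambda_{t'}(x)$ has the primitive dual vector $c'e_N$. The map $u_y$ fixes its horizontal layer $\Delta(x)$ and translates the next layer by $-y/c'$. This translation is uniform modulo $\Delta(x)$ up to an error $O(c'e^{-C'L/2})$, unless the covering radius of $\Delta(x)$ exceeds $e^{C'L/2}$. That event is negligible by (b) and (S1). Now apply (b) with a larger $C$.
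\end{proof}

\section{The hyperplane construction}

Throughout this section $\liminf\psi/\varphi>\lambda_w$, where $\lambda_w=1+1/w_1$ if $d=2$ and $\lambda_w$ is sufficiently large if $d\ge3$.

\subsection{The schedule and the tree}

Let $\chi(t)$ be the sum of $\sqrt{\psi(t)}$ and the oscillations of $\varphi$ and $\psi$ within distance $10\psi(t)/w_d$ of $t$. Then $\chi=o(\psi)$. Starting from a large $t_0$, define
\begin{gather*}
 a_{n+1}=2\varphi(t_n)+3\chi(t_n),\qquad b_{n+1}=2\psi(t_n)-3\chi(t_n),\\
 \Theta_n=(b_{n+1}-a_n-a_{n+1})/w_d,\qquad t_{n+1}=t_n+\Theta_n,
\end{gather*}
with $a_0=a_1$, $b_0=b_1$, and $\Theta_{-1}=\Theta_0$. Then $\Theta_n\asymp\psi(t_n)=o(t_n)$ and $a_n\gg\sqrt{\Theta_n}$. Consecutive values of $a_n$, $b_n$, or $\Theta_n$ differ by $o(\Theta_n)$, and
\begin{equation}\label{eq:riemann}
 (d-1)a_n=\int_{t_n}^{t_{n+1}}\kappa+o(\Theta_n).
\end{equation}
When considering one step, we omit the index $n$ and use a prime for $n+1$. Thus
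\[
 t'=t+\Theta,\qquad b'=a+a'+w_d\Theta.
\]

\begin{proposition}\label{prop:tree}
Put $\sigma_n=e^{b_n-t_n}$ if $d=2$ and $\sigma_n=e^{a_n-t_n}$ if $d\ge3$. There are a constant $C$ and a rooted tree whose level-$n$ vertices carry closed axis-parallel boxes with sides $\asymp\sigma_ne^{-w_it_n}$, such that every vertex has the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item It has at least $\exp(d\Theta-(d-1)a-o(\Theta))$ children. Their boxes are disjoint and lie in its own.
\item If $w_1>w_d$, a line parallel to $e_1$ meets at most $\exp(w_1\Theta-(d-1)a+o(\Theta))$ of these boxes.
\item For $x$ in the box of a child, $\Lambda_u(x)\cap CZ_a\ne\{0\}$ for $t\le u\le t'$, and $A_x(u)\le b'+C$ for $t+C\le u\le t'$.
\end{enumerate}
\end{proposition}

The second part of (T3) need only be checked at times $u=t'-\theta$ with $\theta$ an integer. Both constructions use the next lemma.

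\begin{lemma}\label{lem:envelope}
Let $\xi\in\Z^N$ be primitive, with $|\xi|_t\ll e^{-a}$ and $|\xi(t',x)_N|\ll e^{a'}$. Then $\Lambda_u(x)\cap2Z_{b'}\subset\xi(u,x)^\perp$ for $t+O(1)\le u\le t'$. If moreover $\Lambda_{t'}(x)$ has a nonzero vector in $O(1)Z_{b'}$, then $x$ satisfies the first part of \textup{(T3)}.
\end{lemma}

\begin{proof}
For $z\in\Lambda_u(x)\cap2Z_{b'}$, the integer $\xi(u,x)\cdot z$ is $\ll e^{-w_d(u-t)}+e^{a'-b'}$, so it vanishes. For $t\le u\le t'-a'$, the functional $\xi(u,x)$ is $\ll e^{-a}$ on $Z_a$. By (L2) and Minkowski's theorem in its kernel, $O(1)Z_a$ contains a nonzero lattice vector. For $t'-a'\le u\le t'$, the given vector lies in $O(1)Z_a$ at time $u$, because $b'-a'\ge a$.
\end{proof}

\subsection{Children in the plane}

\begin{proof}[Proof of Proposition~\ref{prop:tree} for $d=2$]
A level-$n$ vertex is a primitive $v=(p,q)$ with $1\le qe^{b-t}\le2$, together with a primitive $\gamma\in\Gamma_t(v)$ such that
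\[
 \tfrac12\le e^{-a}\gamma_1\le2,\qquad
 \tfrac14\le e^{(w_1-w_2)\Theta_{n-1}}|\gamma_2/\gamma_1|\le5.
\]
Its box is $B_t(v)$. For the root, take $\gamma=D_tp/q$, where $p_1,p_2$ are distinct primes of the required sizes.

Given a vertex, put $A=t-\log q$ and
\[
 H=e^{t'-b'}/q,\qquad J=\lfloor e^{A-2a}/400\rfloor,\qquad
 P=He^{a-A}/40=e^{w_1\Theta-a'}/40.
\]
Then $H=e^{\Theta+o(\Theta)}$ and $J=e^{w_2\Theta+o(\Theta)}$. The hypothesis $\liminf\psi/\varphi>1+1/w_1$ gives $\log P\gg\Theta$.

\emph{Candidates.}
Complete $\gamma$ to a basis of $\Gamma_t(v)$ by a vector $\eta$ with $1\le e^{a-A}\eta_1\le3/2$. Put $\eta^j=\eta+j\gamma$ for $0\le j<J$, so that $1\le e^{a-A}\eta^j_1\le2$. The slopes of $\eta^j$ and $\gamma$ differ by $\pm e^A/(\gamma_1\eta^j_1)$. This has absolute value in $[1/4,2]$, and its sign depends only on the orientation of the basis. Choose the sign to increase the absolute slope if $|\gamma_2/\gamma_1|\le3$, and to decrease it otherwise. Then
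\[
 \tfrac14\le|\eta^j_2/\eta^j_1|\le5,\qquad |\eta^j_2-\eta_2|\le|\eta_2|/10.
\]
Lift $\gamma,\eta$ to integer vectors $\tilde\gamma,\tilde\eta$ with last coordinates $qh_\gamma,qh_\eta$. The candidates are
\[
 v'=kv+l(\tilde\eta+j\tilde\gamma),\qquad
 h:=q'/q=k+l(h_\eta+jh_\gamma)\in[H,2H],
\]
where $l\in[P,2P]$ is prime and $l\nmid k$. Each is a vertex of the next level, with $\gamma'=D_\Theta\eta^j/h$.

In the coordinates $y=qD_t(x-p/q)$, the box of $v'$ has center $l\eta^j/h$ and half-sides $e^{-w_i\Theta}/h$. Both coordinates of the center have absolute value in $[1/320,1/2]$. Thus the box lies in $B_t(v)$. If the boxes of distinct candidates $v',v''$ met, then $\|D_{t'}\pi_{v'}v''\|\le3$. This is impossible, since $\lambda_1(\Gamma_{t'}(v'))\gg\min(e^{a'},e^{b'-a'})$.

\emph{Separation in the second coordinate.}
Fix $l$, and let $s$ range over the interval $1.2H\le sl\eta_2\le1.8H$, whose length is $\asymp1$. We have
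\[
 h-sl\eta_2^j=k+l(h_\eta-s\eta_2)+j\beta,\qquad \beta=l(h_\gamma-s\gamma_2).
\]
Here $\beta$ ranges over an interval of length $\asymp P|\gamma_2|=e^{w_2\Theta+o(\Theta)}$. For at least half of all $\beta$ modulo $1$, the points $j\beta$ with $0\le j<J$ are $3/J$-dense modulo $1$. Indeed, Dirichlet's theorem gives a reduced fraction with denominator $m\le J$ within $1/(mJ)$ of $\beta$. The case $m\le J/4$ has measure at most $1/2$, and $m>J/4$ gives the density.

So, for a set of $s$ of measure $\gg1$, some $(k,j)$ satisfies $|h-sl\eta^j_2|\le3/J$. Then $h\in[H,2H]$, and the center $y$ satisfies $|1/y_2-s|\ll1/(JH)$. We can therefore select $\gg JH$ pairs $(k,j)$ whose values of $y_2$ are $\gg1/(JH)$-separated. Only $O(JH/l)$ of them have $l\mid k$. Letting $l$ vary gives $\gg JHP/\log P$ candidates. A horizontal line meets $\ll P(1+Je^{-w_2\Theta})$ of their boxes. These are the bounds in (T1) and (T2).

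\emph{The envelopes.}
Fix $j$, and let $\xi$ be a primitive normal to $v$ and $\tilde\eta+j\tilde\gamma$. Then $D_{-t}\bar\xi=\pm e^{-A}(\eta_2^j,-\eta_1^j)$, so $|\xi|_t\asymp e^{-a}$ and $|\xi|_{t'}\asymp e^{a'-b'}$. Since $\xi\cdot v'=0$, Lemma~\ref{lem:envelope} applies on $B_{t'}(v')$.

Discard $v'$ if $A_x(u)\ge b'+1$ for some $x\in B_{t'}(v')$ and some $u=t'-\theta\ge t+C$, with $\theta\ge0$ an integer. In that case $v''=v_x(u)$ lies in $\xi^\perp$. Write $k'',l'',h''$ for its parameters, so that $h''\le He^{-\theta-1}$. It differs from $v'$, and it differs from $v$ if $C$ is large. Thus $l''\ne0$. As $\eta^j_1\asymp H/P$, comparison of first coordinates gives
\[
 \Bigl|\frac{l''}{h''}-\frac lh\Bigr|\ll\frac{Pe^{-w_1(\Theta-\theta)}}{Hh''}.
\]
In particular $|l''|\ll h''P/H$, so there are $\ll Q^2P/H$ vectors $v''$ with $h''\asymp Q$. The ratios $l/h$ of distinct primitive vectors of $\xi^\perp$ with $0<h\le2H$ are $1/(4H^2)$-separated. Hence each $v''$ removes $\ll HPe^{-w_1(\Theta-\theta)}/Q$ candidates. Summing over dyadic $Q$, over $\theta$, and over $j$, we remove $\ll JHPe^{-a'}$ candidates. This is $o(JHP/\log P)$, because $a'\gg\sqrt\Theta$.
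\end{proof}

\subsection{Children in higher dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:tree} for $d\ge3$]
Let $\rho>0$ be a small constant, chosen below. A vertex is a pair $(x_0,\xi)$, with $\xi\in\Z^N$ primitive, such that
\[
 \xi(t,x_0)_N=0,\qquad 1\le e^{a-w_it}|\xi_i|\le4\quad(i\le d),\qquad
 \Lambda_t(x_0)\cap\rho Z_a=\{0\}.
\]
Its box is $x_0+4e^{a-t}D_{-t}[-1,1]^d$. The existence of children will use only that $a\ge0$ and that $a'$ and $\Theta/a'$ are large. So the root can be obtained by one preliminary step from $t=a=0$, $x_0=0$, $\xi=(1,\dots,1,0)$.

Use Lemma~\ref{lem:slab} with $L=a'$ and $c=e^{a'}$. Note that $|\omega|\asymp e^{-a-w_d\Theta}=e^{a'-b'}$. For a large constant $C'$, let $\cG$ be the set of $x\in\cS$ such that:
\begin{enumerate}[label=(\roman*)]
\item there is a primitive $\eta\in\Delta(x)^*$ with $\frac32\le e^{a'}|\eta_i|\le\frac72$ for all $i$ and $\lambda_1(\Delta(x)\cap\eta^\perp)\ge2\rho$;
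\item $\Lambda_{t'-\theta}(x)\cap2Z_{b'+C'}=\{0\}$ for all integers $0\le\theta\le\Theta-C'$;
\item if $w_1>w_d$, no nonzero $z\in\Lambda_{t'}(x)$ has $\|\bar z\|\le2e^{a'}$ and $|z_N|\le e^{-a-w_1\Theta}$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:good}
 |\cG|\gg e^{-(d-1)a'}|\cS|.
\end{equation}
A vector violating (ii) or (iii) has scalar product of absolute value less than $1$ with $\xi$, so it is orthogonal to $\xi$. By Lemma~\ref{lem:slab}(a), condition (ii) fails at $\theta$ on a proportion $\ll e^{-a'-w_d\theta}$ of $\cS$. Condition (iii) fails on a proportion $\ll e^{(d-1)a'-(w_1-w_d)\Theta}$. Thus (iii), and (ii) for $\theta>da'/w_d$, remove negligible sets.

By \eqref{eq:graph}, a violation of (ii) at $\theta$ gives a nonzero point of $\Delta(x)$ in
\[
 K_\theta=\bigl\{y\in2D_\theta[-1,1]^d:|\omega\cdot y|\le O(1)|\omega|e^{-\theta-C'}\bigr\},
 \qquad \vol K_\theta\ll e^{-w_d\theta-C'}.
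\]
Let $\Omega$ be the box $2\le\pm e^{a'}\eta_i\le3$, with the signs of $\omega_i$ for $i\ge2$ and the opposite sign for $i=1$. Its vectors make an angle $\gg1$ with $\R\omega$. So (L2) also gives $\vol(K_\theta\cap\eta^\perp)\ll e^{-w_d\theta-C'}$ for $\eta\in\Omega$.

For a Haar-random $\Delta$ of covolume $c'$, the expected number of primitive $\eta\in\Delta^*\cap\Omega$ is $\asymp e^{-(d-1)a'}$. Given $\eta$, the lattice $\Delta\cap\eta^\perp$ is Haar-random of rank $d-1\ge2$ and covolume $\asymp1$. By (S1) and (S2), with conditional probability $1-O(\rho+e^{-C'})$ it has $\lambda_1\ge3\rho$, and $\Delta\cap2K_\theta=\{0\}$ for all $\theta$. Fix $\rho$ and $C'$ so that this probability exceeds $1/2$. A lattice has at most one such $\eta$, since every vector of $\Delta^*\cap\Omega$ annihilates a bounded basis of $\Delta\cap\eta^\perp$. Hence such an $\eta$ exists with probability $\gg e^{-(d-1)a'}$. For $\theta\le da'/w_d$, the sets $K_\theta$ have eccentricity $e^{O(a')}$. Lemma~\ref{lem:slab}(b) now gives \eqref{eq:good}.

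Work in time-$t'$ coordinates. For $x\in\cG$, lift $\eta$ to a primitive $\xi'\in\Lambda_{t'}(x)^*$. By adding a multiple of $\xi(t',x)$, we arrange that $|\xi'_N|\le c'$. Then $|\bar\xi'-\eta|\le|\omega|$. The hyperplane of $\xi'$ passes within $O(e^{2a'})$ of $x$. Choose on it $\gg e^{(d-1)a'}$ points $x'$, within $O(e^{2a'})$ of $x$ and $9e^{a'}$-separated in the sup norm.

A displacement of size $O(e^{2a'})$ changes $c'$ by $o(1)$ and changes $\Delta(x)$ by a matrix $I+o(1)$. It preserves (ii) and (iii), with the factors $2$ removed. A vector of $\Lambda_{t'}(x')\cap\rho Z_{a'}$ is orthogonal to both $\xi$ and $\xi'$, so it vanishes by (i). Therefore each $x'$, with the integer vector corresponding to $\xi'$, is a vertex of the next level.

Do this for a maximal $C''e^{2a'}$-separated subset of $\cG$, with $C''$ large. The resulting boxes are disjoint and lie in the parent box. Since $|\cS|\asymp e^{d\Theta+da+a'}$ in these coordinates, their number is $\gg e^{d\Theta+da-(2d-1)a'}$. This is (T1). A shortest vector of $\Delta(x)\cap\eta^\perp$ lifts to $O(1)Z_{b'}$ by \eqref{eq:graph}. So (T3) follows from Lemma~\ref{lem:envelope} and (ii).

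Finally, let $w_1>w_d$, and suppose that a line parallel to $e_1$ meets the boxes of the children $(x',\xi')$ and $(x'',\xi'')$. Their displacement $y$ satisfies $|y_i|\ll e^{a'}$ for $i\ge2$, and $|\omega\cdot y|\ll e^{a'}$. Hence $|y_1|\ll e^{a+a'+w_1\Theta}$. As a vector of $\Lambda_{t'}(x')^*$, the normal $\xi''$ thus satisfies
\[
 |\bar\xi''|\ll e^{-a'},\qquad |\xi''_N|\ll e^{a+w_1\Theta}.
\]
By (iii), Mahler's transference, and (L1), there are $\ll e^{w_1\Theta+a-da'}$ such vectors. Each accounts for $O(1)$ children on the line, because $|\xi''_1|\asymp|\bar\xi''|$. This is (T2).
\end{proof}

\subsection{The limit set}

\begin{proposition}\label{prop:measure}
There is a probability measure $\mu$ on $E(\varphi,\psi)$ such that every cube of side $e^{-(1+w_1)T}$ has mass at most $\exp\bigl(-(1+w_1)s_wT+\int^T\kappa+o(T)\bigr)$.
\end{proposition}

\begin{proof}
Let $x$ belong to the limit set of the tree. By (T3), there is a constant $C'$ such that, for $n\ge1$ and $u\in[t_n,t_{n+1}]$,
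\[
 A_x(u-C')\ge a_n-O(1),\qquad A_x(u)\le\max(b_n,b_{n+1})+O(1).
\]
The margin $\chi$ absorbs these constants and the variation of the gauges. Thus $A_x(t+\varphi(t))\ge2\varphi(t)$ and $A_x(t+\psi(t))<2\psi(t)$ for large $t$. By \eqref{eq:WA}, $x\in E(\varphi,\psi)$.

Divide the mass of each vertex equally among its children. By (T1) and \eqref{eq:riemann}, a level-$n$ box $B$ satisfies $\mu(B)\le\exp(-dt_n+\int^{t_n}\kappa+o(t_n))$. A cube $Q$ of side $r=\sigma_ne^{-w_1t_n}$ meets $O(1)$ such boxes. We claim that
\begin{equation}\label{eq:column}
 \mu(Q\cap B)\le\mu(B)e^{-(dw_1-1)t_n+o(t_n)}.
\end{equation}
This is trivial for equal weights. Otherwise, let $m$ be the first index with $t_m\ge2t_n$, so that level-$m$ boxes have diameter at most $r$. Spread the mass of each level-$m$ box in $B$ uniformly over it, and project along $e_1$. At each level, the cross-sections shrink by $e^{(d-w_1)\Theta+o(\Theta)}$. By (T1) and (T2), the proportion of children meeting a given line is at most $e^{-(d-w_1)\Theta+o(\Theta)}$. The projected density is therefore at most $e^{o(t_n)}\mu(B)/|\bar B|$, where $\bar B$ is the projection of $B$. Since $r^{d-1}/|\bar B|\asymp e^{-(dw_1-1)t_n}$, this proves \eqref{eq:column}.

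The proposition follows because $(1+w_1)s_w=d+dw_1-1$, $\log\sigma_n=-t_n+o(t_n)$, and $t_{n+1}/t_n\to1$.
\end{proof}

\section{Counting approximations between two envelopes}

The aim of this section is the following estimate for constant envelopes. Again $\lambda_w=1+1/w_1$ if $d=2$, and $\lambda_w$ is large if $d\ge3$.

\begin{proposition}\label{prop:count}
Let $0<\eps<1$, and let $a$ and $t$ be large in terms of $\eps$. Let $b\ge\lambda_wa$ and $T\ge b/\eps$, and put $\kappa=(d-1)w_da/(b-2a)$. For every $v=(p,q)$,
\[
 \sum_{v'=(p',q')}(q/q')^d\le e^{-\kappa T+O(\eps T)},
\]
where $v'$ runs over the values of $v_x(t+T)$ for those $x$ with $v_x(t)=v$ and $a\le A_x\le b$ on $[t,t+T]$.
\end{proposition}

\subsection{Single steps}

Fix a mesh $\tau\ge1$. Dependence of constants on $\tau$ will always be shown. Put $t_k=t+k\tau$ and
\[
 v_k=v_x(t_k)=(p_k,q_k),\quad A_k=A_x(t_k),\quad \Gamma_k=\Gamma_{t_k}(v_k),\quad
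 s_k=\log\frac{q_{k+1}}{q_k}=A_k+\tau-A_{k+1}.
\]
We assume that all $A_k$ are large in terms of $\tau$. Define $m_k$ by
\[
 e^{-m_k}=\min\{|\xi|_{t_k}:0\ne\xi\in\Z^N\cap v_k^\perp\}\asymp\lambda_1(\Gamma_k^*).
\]
Since $x\in B_{t_k}(v_k)\cap B_{t_k}(v_{k+1})$,
\begin{equation}\label{eq:consecutive}
 \|D_{t_k}\pi_{v_k}v_{k+1}\|\le2e^{s_k},\qquad \|D_{t_k}\pi_{v_{k+1}}v_k\|\le2.
\end{equation}
Moreover, for $j\le k$,
\begin{equation}\label{eq:systole}
 \lambda_1(\Gamma_k)\ge\tfrac14e^{w_d(t_k-t_j)}q_j/q_k.
\end{equation}
Indeed, suppose that an integer vector $z\notin\Z v_k$ has $\|D_{t_j}\pi_{v_k}z\|\le q_j/(4q_k)$. By Dirichlet's theorem, some $nz+n'v_k$ with $1\le n\le2q_k/q_j$ has last coordinate at most $q_j/2$ in absolute value. Its error at $x$, scaled by $D_{t_j}$, is at most $1$. This contradicts the minimality of $v_j$. Applying $D_{t_k-t_j}$ gives \eqref{eq:systole}. In particular $\lambda_1(\Gamma_k)\ge1/4$, and Minkowski's theorems give
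\[
 A_k/d-O(1)\le m_k\le A_k+O(1).
\]

Call the index $k$ \emph{flat} if $A_k-m_k\le\tau$. At a flat index $\lambda_{d-1}(\Gamma_k)\ll_\tau1$, so every vector of $\Gamma_k^*$ not proportional to the minimizer has length $\gg_\tau1$. Call the step from $k$ to $k+1$, or step $k$, \emph{free} if $s_k\ge m_k-1$. A free step has $v_{k+1}\ne v_k$. If the step is not free, \eqref{eq:consecutive} shows that a minimizer $\xi$ is also orthogonal to $v_{k+1}$. In that case
\begin{equation}\label{eq:growth}
 m_{k+1}\ge m_k+w_d\tau.
\end{equation}

The \emph{type} of $x$ consists of the integers $\lfloor\log q_k\rfloor$ and, for each $k$, a label from a fixed finite set. The labels record the free steps, the flat indices, and the choices made in Section~\ref{sec:blocks}. A stretch of indices $[j,l]$ \emph{saves} $\cL$ if, among the points of a given type with a given $v_j$, the vector $v_l$ takes at most
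\[
 (q_l/q_j)^de^{-\cL+O(l-j)}
\]
values. The type will always determine $\cL$ up to the permitted error. Savings add when stretches are concatenated.

\begin{lemma}\label{lem:step}
Step $k$ saves
\[
 \ell_k=\begin{cases}
 A_{k+1}-\tau&\text{if it is free},\\
 s_k&\text{if it is not free and $k+1$ is not flat},\\
 \max(s_k-\tau,0)&\text{if it is not free and $k+1$ is flat}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $s=s_k$. The projection of $v_{k+1}$ lies in a ball of radius $O(e^s)$ in $\Gamma_k$, and each projection has $O(e^s)$ possible lifts. In a free step $\lambda_d(\Gamma_k)\ll e^s$. So (L1) bounds the count by $O(e^{(d+1)s-A_k})=O(e^{ds-\ell_k})$.

Otherwise the projection lies in a sublattice of rank $d-1$ and covolume $\asymp e^G$, where $G=A_k-m_k\ge-O(1)$. The count is then $\ll e^{(d-1)s}+e^{ds-G}$. By \eqref{eq:growth}, $G\ge s-\tau+A_{k+1}-m_{k+1}$, which gives the other two cases.
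\end{proof}

For Proposition~\ref{prop:count}, choose $\tau\asymp\eps^{-2}$ such that $T/\tau$ is an integer. The sequence $\lfloor\log q_k\rfloor$ is nondecreasing and increases by $O(T)$ in total. So there are at most $(O(\tau))^{T/\tau}=e^{O(\eps T)}$ types. It thus suffices to obtain a total saving of $\kappa T-O(\eps T)$ for each type. As $\ell_k\ge0$, we may assume that $b\le a/\eps$.

\subsection{The planar case}

\begin{proof}[Proof of Proposition~\ref{prop:count} for $d=2$]
Here $\lambda_1(\Gamma_k)\asymp e^{A_k-m_k}$. In a free step, $m_k\le s_k+1\le b-a+O(\tau)$. Also $\lambda_1(\Gamma_{k+1})\le2e^\tau$ by \eqref{eq:consecutive}, so $m_{k+1}\ge a-O(\tau)$. If there are $F$ free steps, then \eqref{eq:growth} gives
\[
 w_2T\le F(b-2a+O(\tau))+O(b).
\]
These steps save at least $F(a-\tau)\ge\kappa T-O(\eps T)$.
\end{proof}

The next lemma is a weighted, sublinear form of Jarn\'ik's inequality between the ordinary and uniform exponents \cite{Jarnik}.

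\begin{lemma}\label{lem:empty}
If $d=2$ and $\liminf\psi/\varphi<1+1/w_1$, then $E(\varphi,\psi)$ is empty.
\end{lemma}

\begin{proof}
Suppose $x\in E(\varphi,\psi)$. By \eqref{eq:corridor}, there are $\lambda<1+1/w_1$ and arbitrarily large $t,a,b$ with $b\le\lambda a$, such that $a\le A_x\le b$ within distance $2b/w_2$ of $t$. Take $\tau=1$. By \eqref{eq:growth} and $m_k\le b+O(1)$, some step $k\ge0$ in this window is free. There $\log\lambda_1(\Gamma_k)\ge A_k-s_k-O(1)\ge a-O(1)$.

Let $j\le k$ be the first index, possibly negative, with $v_j=v_k$. Then $t_k-t_j\le b$, and $\lambda_1(\Gamma_j)\ll1$ by \eqref{eq:consecutive}. Hence $w_1(t_k-t_j)\ge a-O(1)$. This gives $b\ge A_j+t_k-t_j\ge(1+1/w_1)a-O(1)$, a contradiction.
\end{proof}

\subsection{The cost of reaching a hyperplane}

From now on $d\ge3$. Consider a stretch, renumbered as $[0,n]$, in which step $0$ is free and $n$ is the first flat index after $0$. Suppose that
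\begin{equation}\label{eq:stretch}
 n\tau+da\le L,\qquad a\le A_k\le L\quad(1\le k\le n),
\end{equation}
and put
\[
 \cL_*=\min\{da,\ (d-1)a+w_d\log(q_n/q_1)\}.
\]
Fix the type. For $1\le k\le n$, let $h_k=e^{\lfloor\log q_k\rfloor-t_0}$ and
\[
 K_k=D_{-k\tau}[-1,1]^d\times[-h_k,h_k],\qquad \vol K_k\asymp e^{-A_k}.
\]
Let $C$ be a constant independent of $\tau$. A unimodular lattice $\Lambda$ with a marked primitive vector $z_0$ is \emph{admissible} if:
\begin{enumerate}[label=(P\arabic*)]
\item there are primitive $z_k\in\Lambda\cap CK_k$, $1\le k\le n$, with last coordinates at least $h_k/C$, and $z_0\in Ce^\tau K_1\setminus\R z_1$;
\item $\Lambda\cap C^{-1}K_k=\{0\}$ for $1\le k\le n$;
\item for $1\le k<n$, every nonzero $\xi\in\Lambda^*$ has $\sup_{K_k}|\xi\cdot z|\ge e^{\tau-A_k}/C$;
\item some primitive $\xi\in\Lambda^*$ has $\sup_{K_n}|\xi\cdot z|\le Ce^{\tau-A_n}$.
\end{enumerate}
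If $x$ has the given type, then $\Lambda_{t_0}(x)$ is admissible, with $z_k=g_{t_0}u_xv_k$. Indeed, (P2) expresses minimality, while (P3) and (P4) express which indices are flat. This remains true when $x$ is moved within $B_{t_n}(v_n)$.

Admissibility also survives, with a larger $C$, three kinds of maps: matrices within $e^{-3L}$ of the identity, bounded diagonal matrices, and \emph{small shears} $z\mapsto(\bar z,z_N+\beta\cdot\bar z)$, in which $|\beta|/h_1$ is below a small constant. We use these boundedly many times and enlarge $C$ accordingly.

\begin{lemma}\label{lem:haar}
The expected number $I$ of admissible markings of a Haar-random lattice satisfies
\[
 I\ll_\tau h_1e^{-n\tau-\cL_*+O(n)}.
\]
\end{lemma}

\begin{proof}
Average over $u_y$ with $\|y\|\le1/h_1$, which preserves Haar measure. Call $(z_0,\dots,z_n)$ a \emph{chain} in $\Lambda$ if, for some such $y$, the lattice $u_y\Lambda$ is admissible with the vectors $u_yz_k$. For a given chain, the condition on $z_n$ confines $y$ to a proportion $\ll e^{-n\tau}(h_1/h_n)^d$ of its range. So it suffices to show that the expected number of chains is
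\begin{equation}\label{eq:chains}
 \ll_\tau h_1(h_n/h_1)^de^{-\cL_*+O(n)}.
\end{equation}

In a chain, $z_0$ and $z_1$ lie in $O_\tau(1)K_1$, whose volume is $\ll_\tau h_1\ll_\tau e^{-a}$. For $1\le k<n$, put $R_k=h_{k+1}/h_k\asymp e^{A_k+\tau-A_{k+1}}$. Then $z_{k+1}$ lies in a symmetric convex body
\[
 \cC_k=\{z:|z_N|\le O(h_{k+1}),\ |D_{k\tau}\pi_{z_k}z|\le O(R_k)\},
 \qquad \vol\cC_k\ll R_k^de^{\tau-A_{k+1}}.
\]
By (P1), (P2), and Dirichlet's theorem as in \eqref{eq:systole}, the lattice $D_{k\tau}\pi_{z_k}\Lambda$ has $\lambda_1\gg1$. Its covolume is $\asymp e^{A_k}$. Hence (L1) gives
\begin{equation}\label{eq:worst}
 \#(\Lambda\cap\cC_k)\ll R_k^d.
\end{equation}
Transport the vector $\xi$ of (P4) to $\Lambda^*$, which does not change $\bar\xi$. It is orthogonal to $z_n$. We distinguish two cases.

\emph{Case 1: some $z_k$ lies outside $\xi^\perp$.}
By (P2), (P4), (L2), and Minkowski's second theorem, $\xi^\perp$ is spanned by lattice vectors in
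\[
 \cC_n=\{z:|z_N|\le O_\tau(h_n),\ |D_{n\tau}\pi_{z_n}z|\le O_\tau(1)\}.
\]
This body has volume $\ll_\tau e^{-a}$ and contains $O_\tau(1)$ lattice points. Append $d$ such spanning vectors to the chain. The extended chain spans $\R^N$, so exactly $d$ of its vectors after $z_0$ enlarge the span of their predecessors. One of them is $z_1$. There are $e^{O(n)}$ choices for their positions.

Count the extended chains one vector at a time. Let $\Sigma$ be the primitive sublattice spanned by the vectors already chosen. At a position where the span does not grow, we retain the bound \eqref{eq:worst}, or its analogue for $\cC_n$, with $\Sigma$ in place of $\Lambda$. We drop all other conditions on $\Lambda$. Whether a partial chain is counted then depends only on its vectors and on $\Sigma$. So (S2) applies at each position where the span grows, and multiplies the expected count by at most the volume of the relevant body. Each of these $d$ positions gains a factor $O_\tau(e^{-a})$. The expected count is $\ll_\tau h_1(h_n/h_1)^de^{-da+O(n)}$.

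\emph{Case 2: all $z_k$ lie in $\xi^\perp$.}
We first count the triples $(\xi,z_0,z_1)$. We have $|D_{-n\tau}\bar\xi|\ll_\tau e^{-A_n}$. Also $|\xi_N|\ll_\tau|\bar\xi|/h_1$, because $\xi\cdot z_1=0$. Given $\xi$, the expected number of pairs $(z_0,z_1)$ is $\ll_\tau(h_1/|\bar\xi|)^2$, by (L2) and by (S1), (S2) in $\xi^\perp$. Since $|\bar\xi|\ge e^{w_dn\tau}|D_{-n\tau}\bar\xi|$, the expected number of triples is
\[
 \ll_\tau h_1\int\frac{d\bar\xi}{|\bar\xi|}\ll_\tau h_1e^{(1-w_d)n\tau-(d-1)A_n}.
\]

The lattice $D_{k\tau}\pi_{z_k}(\Lambda\cap\xi^\perp)$ has rank $d-1$ and covolume $\asymp e^{A_k}|D_{-k\tau}\bar\xi|$. If $k+1<n$, then (P3) and $\xi\cdot z_{k+1}=0$ give $|D_{-k\tau}\bar\xi|\gg e^{\tau-A_{k+1}}$. The covolume is then $\gg R_k$, and there are $\ll R_k^{d-1}$ choices for $z_{k+1}$. For $k+1=n$, (P2) and Minkowski's theorem give the same bound up to a factor $e^\tau$. Each triple therefore extends in $\ll_\tau(h_n/h_1)^{d-1}e^{O(n)}$ ways.

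As $\log(h_n/h_1)=n\tau+A_1-A_n+O(\tau)$, we obtain \eqref{eq:chains} with $\cL_*$ replaced by
\[
 (d-2)A_n+A_1+w_dn\tau\ \ge\ (d-1)a+w_d(n\tau+A_1-A_n)\ \ge\ \cL_*-O(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transfer}
There is $C_*$, depending only on $w$, such that the following holds under \eqref{eq:stretch}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_1(\Gamma_0)\ge e^{C_*L}$, then $[0,n]$ saves $\cL_*-O_\tau(1)$.
\item Let $i<0$ be a flat index with minimizer $\xi$. Suppose that $t_0-t_i\ge C_*L$, that $\xi\cdot v_0=0\ne\xi\cdot v_1$, and that $e^{A_0}|\xi|_{t_0}\le e^L$. Then $[i,n]$ saves $\cL_*-O_\tau(\log L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be the union of the boxes $B_{t_n}(v_n)$ over the vectors being counted. By (P1) and (P2), these boxes have bounded overlap. Their number is therefore $\ll|\cX|q_n^de^{t_n}$.

(a) We have $\cX\subset3B_{t_0}(v_0)$ and $A_0\le a/\eps\le e^L$. Lemma~\ref{lem:point} gives
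\[
 \frac{|\cX|}{|B_{t_0}(v_0)|}\ll e^{-3L}+\int_{[-3,3]^d\times\{0\}}\nu_z\{\Lambda:(\Lambda,z)\text{ is admissible}\}\,d\bar z.
\]
By (P2), only $|\bar z|\gg_\tau1$ contributes. Small shears move $z$ over a vertical interval of length $\gg_\tau h_1$, and carry $\nu_z$ along. By (S1), the integral is $\ll_\tau I/h_1$. Now use Lemma~\ref{lem:haar} and $n\tau+\cL_*\le L$.

(b) Condition \eqref{eq:datum} holds at time $t_i$, with $x_0=p_i/q_i$, with $A_i$ in place of $a$, and with $M=O_\tau(1)$. The corresponding box $B=3B_{t_i}(v_i)$ contains $\cX$. Put $\Theta=t_0-t_i$. On $\cX$, the relations $\xi\cdot v_0=0$ and $|\xi\cdot v_1|\ge1$ give
\[
 1/h_1\ll|\xi(t_0,x)_N|\ll e^L.
\]
So $\cX$ is covered by $O(L)$ slabs $\cS$ for $\pm\xi$, with dyadic $c$ in this range.

The marked vector has last coordinate $e^{-A_0}\ll|\xi|_{t_0}\le e^{-w_d\Theta}$. After a perturbation of size $e^{-3L}$, this coordinate is still smaller than $1/(2c)$ in absolute value. In a lattice with dual vector $c'e_N$, it must then vanish. By Lemma~\ref{lem:slab}(c), the proportion of $\cS$ in $\cX$ is at most $e^{-3L}+\sup_{c'}P_{c'}$. Here $P_{c'}$ is the $\nu^{c'e_N}$-probability that there is an admissible marking $z_0\perp e_N$.

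We claim that $P_{c'}\ll_\tau I/(ch_1)$. Small shears and bounded diagonal matrices move the dual vector $c'e_N$ to every point of a set
\[
 \Omega=\{\eta:|\bar\eta|\le ch_1/C',\ c\le\eta_N\le2c\},\qquad \vol\Omega\asymp c(ch_1)^d.
\]
By (S1), $P_{c'}\vol\Omega$ is bounded by a constant times the expectation of $\sum_{z_0}\#(\Lambda^*\cap z_0^\perp\cap\Omega)$, summed over admissible markings. Rescale $K_1$ to the unit cube. Then $\lambda_1(\Lambda)\gg1$ and $|z_0|\ll_\tau1$. So the quotient $\Lambda/\Z z_0$ has $\lambda_1\gg_\tau1$ and covolume $\ll_\tau1/h_1$. Its dual is $\Lambda^*\cap z_0^\perp$, and $\Omega$ lies in a ball of radius $O(ch_1)$, where $ch_1\gg1$. By Mahler's transference and (L1), each summand is $\ll_\tau(ch_1)^d/h_1$. This proves the claim.

Since $|\cS|\ll_\tau ce^{-\Theta}|B|$, summation over $c$ gives $|\cX|\ll_\tau e^{-\Theta}(LI/h_1+e^{-2L})|B|$. Lemma~\ref{lem:haar} completes the proof.
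\end{proof}

\subsection{Decomposition into blocks}\label{sec:blocks}

\begin{proof}[Proof of Proposition~\ref{prop:count} for $d\ge3$]
Since $(d-1)w_d\le1-1/d$, a large $\lambda_w$ ensures that $\kappa\le w_d$ and $\kappa b\le(1-\frac1{2d})a$. Since $s_r\le b$, every step $r$ satisfies
\begin{equation}\label{eq:slack}
 \kappa s_r\le\bigl(1-\tfrac1{3d}\bigr)\ell_r,
\end{equation}
up to an additive error $\tau$ when $r+1$ is flat.

Let $i$ be a flat index with minimizer $\xi$. Let $k\ge i$ be the last index such that $v_i,\dots,v_k\in\xi^\perp$. Let $j$ be the last flat index not exceeding $k$, and let $l$ be the first flat index after $k$. We call $[i,l]$ a \emph{block}, and claim that it saves
\begin{equation}\label{eq:block}
 \kappa\log(q_l/q_i)-O_\tau(\log b).
\end{equation}

Since $\xi\cdot v_{k+1}\ne0$, \eqref{eq:consecutive} gives
\begin{equation}\label{eq:exit}
 b-a+\tau\ge s_k\ge-\log|\xi|_{t_k}-1\ge A_i+w_d(t_k-t_i)-O(\tau).
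\end{equation}
Hence both $t_k-t_i$ and $\log(q_{k+1}/q_i)=t_{k+1}-t_i+A_i-A_{k+1}$ are at most $(b-2a)/w_d+O(\tau)$. So \eqref{eq:block} will follow if the block saves
\begin{equation}\label{eq:target}
 (d-1)a+\kappa\log(q_l/q_{k+1})-O_\tau(\log b).
\end{equation}

\emph{Blocks controlled by single steps.}
Put $\cL=\sum_{j\le r<l}\ell_r$. By \eqref{eq:exit}, $\cL\ge\ell_k\ge a-O(\tau)$. By \eqref{eq:slack},
\[
 \cL\ge\kappa\log(q_l/q_j)+\cL/(3d)-\tau.
\]
Also $A_j\ge m_j-O(1)\ge A_i-O(\tau)$, so $\log(q_j/q_i)\le t_k-t_i+O(\tau)$. Thus \eqref{eq:block} holds if $\cL\ge3d\kappa(t_k-t_i)$. In the remaining case,
\begin{equation}\label{eq:hard}
 \cL\ll a,\qquad t_k-t_i\gg b.
\end{equation}
These implied constants, and those that follow, do not depend on $\lambda_w$.

\emph{The remaining blocks.}
Let $k_1<\dots<k_n$ be the free steps in $[j,l)$, and put $k_0=j-1$. Step $k$ is among them, since otherwise \eqref{eq:exit} would give $\ell_k\gg b$. By \eqref{eq:hard}, we have $n\ll1$ and $A_{k_r+1}\ll a$ for $r\ge1$, and the increments $s$ of the other steps have sum $O(a)$. Hence \eqref{eq:systole} gives
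\[
 \log\lambda_1(\Gamma_{k_r})\ge w_d(t_{k_r}-t_{k_{r-1}})-O(a)\qquad(1\le r\le n).
\]
As $l$ is flat, it also gives $t_l-t_{k_n}\ll a$.

Put $L_r=t_l-t_{k_r}+C_1a$, with $C_1$ so large that $[k_r,l]$ satisfies \eqref{eq:stretch} with $L=L_r$ for each $r\ge1$. Then $L_n\ll a$. Choose a constant $C_2$ so large that $L_{r-1}>C_2L_r$ implies $\lambda_1(\Gamma_{k_r})\ge e^{C_*L_r}$. We will apply Lemma~\ref{lem:transfer} only with $L\ll a$. For such a stretch $[k_r,l]$, we have $\log(q_l/q_{k_r+1})\ll a$. Taking $\lambda_w$ large, and so $\kappa$ small, we obtain
\begin{equation}\label{eq:Lstar}
 \cL_*\ge(d-1)a+\kappa\log(q_l/q_{k_r+1}).
\end{equation}

Suppose that $L_{r-1}>C_2L_r$ for some $r\ge1$, and take the largest such $r$. Then $L_r\le C_2^nL_n\ll a$, and Lemma~\ref{lem:transfer}(a) applies to $[k_r,l]$. If $k_r\le k$, then \eqref{eq:Lstar} gives \eqref{eq:target} at once. If $k_r>k$, the ranges $[k,k_r)$ and $(k,k_r]$ contain equally many free steps and the same other steps. A free step saves at least $\kappa b$. So the steps in $[k,k_r)$ save at least $\kappa\log(q_{k_r+1}/q_{k+1})$, and \eqref{eq:target} follows again.

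If there is no such $r$, then $L_0\ll a$. Apply Lemma~\ref{lem:transfer}(b) to $[k,l]$, with the flat index $i$ and $L=L_0$. We have $t_k-t_i\ge C_*L$ by \eqref{eq:hard}, for large $\lambda_w$. The vector $\xi$ is also the minimizer at the flat index $j$, because $|\xi|_{t_j}\le e^{\tau-a}$. Therefore
\[
 A_k+\log|\xi|_{t_k}\le\tau+t_k-t_j\le L.
\]
The lemma and \eqref{eq:Lstar} give \eqref{eq:target}. This proves \eqref{eq:block}.

\emph{Summation.}
Starting at the first flat index, cut the whole stretch into consecutive blocks. By \eqref{eq:exit}, $\log q$ increases by at least $a/2$ in each, so there are $O(T/a)$ blocks. Since $b\le a/\eps$, the errors in \eqref{eq:block} sum to $O(\eps T)$. The steps before the first flat index and after the last one are covered by \eqref{eq:slack}. In the final incomplete block, all flat indices lie within time $O(b)$ of its start, because $w_d(t_j-t_i)\le m_j\le b+O(1)$. The total saving is therefore at least $\kappa\log(q'/q)-O(\eps T)$. Finally, $\log(q'/q)\ge T-b$.
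\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion of emptiness is Lemma~\ref{lem:empty}. Proposition~\ref{prop:measure} bounds the lower and upper local dimensions of $\mu$ from below at every point. This gives both lower bounds.

For the upper bounds, fix a small $\eps>0$. By \eqref{eq:corridor}, $E(\varphi,\psi)$ is covered by countably many sets $F$ of the following form: $v_x(T_0)$ is fixed for some large $T_0$, and $(2-\eps)\varphi\le A_x\le(2+\eps)\psi$ on $[T_0,\infty)$.

Put $T_{j+1}=T_j+3\psi(T_j)/\eps$, so that $T_{j+1}/T_j\to1$. On $[T_j,T_{j+1}]$, apply Proposition~\ref{prop:count} with $a=(2-\eps)\min\varphi$ and $b=(2+\eps)\max\psi$. Both gauges vary by $o(\psi(T_j))$ on this interval. So the constant $\kappa$ of that proposition is $\kappa(t)+O(\eps)$ there. Multiplying the estimates gives, for $T=T_j$,
\[
 \sum_{v\in\{v_x(T):\,x\in F\}}q^{-d}\le\exp\Bigl(-\int^T\kappa+O(\eps T)+O_F(1)\Bigr).
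\]
Each of these vectors has $q=e^{T-o(T)}$. Its box $B_T(v)$ is covered by $e^{(dw_1-1)T+o(T)}$ cubes of side $e^{-(1+w_1)T}$. Thus, for large $j$, the set $F$ is covered by
\[
 \exp\Bigl((1+w_1)s_wT-\int^T\kappa+O(\eps T)\Bigr)
\]
such cubes. The lower and upper box dimensions of $F$ are therefore at most the two asserted values, up to $O(\eps)$. They dominate $\dim_HF$ and $\dim_PF$ respectively. Use countable stability and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Choose a gauge $\psi$ with $\psi\le-\log f$ for large $t$, and put $\varphi=\sqrt\psi$. Then $\kappa(t)\to0$ and $E(\varphi,\psi)\subset E_{f,w}\subset\Sing_w(d)$. Apply Theorem~\ref{thm:main} and \eqref{eq:sing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
The set lies in $E((1-\eps)\varphi,(\lambda+\eps)\varphi)$ for every small $\eps>0$, which gives the upper bound. It contains the complement in $E(\varphi,\lambda\varphi)$ of the sets $E((1+1/n)\varphi,\lambda\varphi)$ and $E(\varphi,(\lambda-1/n)\varphi)$, for large $n$. Each of these has strictly smaller Hausdorff dimension. So each is null for the measure of Proposition~\ref{prop:measure} on $E(\varphi,\lambda\varphi)$. That measure gives the lower bound.
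\end{proof}

\section{Weighted uniform approximation}

\begin{proof}[Proof of Theorem~\ref{thm:UA}]
Put $F(t)=-\log(e^t\Phi(e^t))$, which tends to infinity. Then $\UA_w(\Phi)\subset\Sing_w(d)$, and $x\in\UA_w(\Phi)$ exactly when
\[
 A_x(t+F(t))\ge F(t)\qquad\text{for all large }t.
\]

Suppose that $F(t)=o(t)$. Every $o(t)$ function is eventually dominated by an increasing concave gauge. Choose such gauges with $\varphi\ge F$ and $\psi\ge\sqrt{t\varphi}$ for large $t$. Then $\psi/\varphi\to\infty$. By \eqref{eq:corridor}, points of $E(\varphi,\psi)$ eventually satisfy $A_x\ge\varphi$, so $E(\varphi,\psi)\subset\UA_w(\Phi)$. Theorem~\ref{thm:main} and \eqref{eq:sing} give dimension $s_w$.

Now suppose that $\limsup F(t)/t>0$. Then there is $0<\delta<1$ such that, for any mesh $\tau$, every $x\in\UA_w(\Phi)$ satisfies $A_x(T)\ge\delta T$ for infinitely many $T\in\tau\N$. Also $A_x\to\infty$. Fix $\eps>0$ and take $\tau$ large. After a countable decomposition, we may assume that $v_x(T_0)$ is fixed and that Lemma~\ref{lem:step} applies from time $T_0$ on. All savings are nonnegative. Counting types as in Section~4 therefore gives $\sum q^{-d}\le e^{\eps T}$ for large $T\in\tau\N$, where the sum is over the possible values of $v_x(T)$.

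Cover each box $B_T(v)$ with $q\le e^{(1-\delta)T}$ by $O(e^{(dw_1-1)T})$ cubes of side $e^{-w_1T}/q$. For $s<d$, the sum of the $s$th powers of all these sides is
\[
 \ll\exp\bigl(((d-s)(1+w_1-\delta)-1+\eps)T\bigr).
\]
When the exponent is negative, this is summable over $T\in\tau\N$. Letting $\eps\to0$ gives
\[
 \dim_H\UA_w(\Phi)\le d-\frac1{1+w_1-\delta}<s_w.\qedhere
\]
\end{proof}

\end{document}
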